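\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\T}{\mathbb T}
\newcommand{\acal}{\mathcal A}
\newcommand{\ccal}{\mathcal C}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the reflexivity theorem for precompact
Abelian groups with the Baire property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof that a precompact Abelian group with
the Baire property is reflexive whenever its compact subsets are
finite. Bruguera and Tkachenko obtained this under an additional
hypothesis, the \textit{open refinement condition}, which was later
removed by Ferrer, Hern\'andez, Sep\'ulveda, and Trigos-Arrieta. Our
proof needs neither this hypothesis nor any analysis of the algebraic
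structure of the group. It consists of two applications of one lemma,
which is proved by the pigeonhole principle.
\end{abstract}

\noindent{\it Keywords: }{\small Pontryagin duality; Reflexive group;
Precompact group; Baire property; Compact subset; Haar measure}

\section{Introduction}
A metrizable precompact Abelian group is reflexive only if it is
compact, by the results of L.~Au{\ss}enhofer \cite{Aus} and
M.\,J.~Chasco \cite{Cha}. Without metrizability the situation is
different. It was discovered in \cite{ACDT} and \cite{GM} that a
pseudocompact Abelian group is reflexive as soon as its compact
subsets are finite. M.~Bruguera and M.~Tkachenko
\cite[Theorem~2.8]{BT} then weakened pseudocompactness to the
conjunction of precompactness, the Baire property, and the open
refinement condition (ORC).

Later work showed that ORC is superfluous. This was done for bounded
torsion groups by Chasco, Dom\'{\i}nguez, and Tkachenko \cite{CDT},
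for torsion groups by Au{\ss}enhofer and Dikranjan \cite{AD}, and in
general by Ferrer, Hern\'andez, Sep\'ulveda, and Trigos-Arrieta
\cite{FHST}.

The whole difficulty lies in showing that pointwise compact sets of
characters of a precompact Baire group are finite. In \cite{BT},
convergent sequences are excluded by an equicontinuity theorem of
Banach--Steinhaus type together with the Arzel\`a--Ascoli theorem, and
a dual characterization of ORC reduces compact sets to sequences. The
proof in \cite{FHST} uses the same result on sequences to handle
scattered compact sets. For the other compact sets it combines an
irreducible mapping with interpolation on independent subsets. The
search for these subsets leads to a reduction to bounded torsion
groups and an induction on the exponent, both of which use the
preservation of the Baire property by homomorphic images.

Our purpose is to replace these arguments with a direct one. In
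Lemma~\ref{Le:Osc} we show that, given countably many infinite sets of
characters, there is a point of the group at which the values of each
set have diameter greater than $1/2$. The sets are arbitrary, so
independence and torsion play no role. In Theorem~\ref{Th:Fin} we
apply the lemma once to split an infinite compact set into a dyadic
tree of closed sets, and once more to shrink a minimal closed set that
meets every member of the tree. No distinction of cases is needed.
Reflexivity, without ORC, follows in Theorem~\ref{Th:Main}.

The ingredients have precedents. The proof of Lemma~\ref{Le:Osc}
combines the classical category argument for uniform boundedness with
the usual proof that equicontinuous sets of characters of a precompact
group are finite. The lemma takes the place of
\cite[Lemma~2.6]{FHST}, which deals with independent sets. Our minimal
closed set is a form of the irreducible mapping argument in
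\cite[Lemmas~2.8 and~2.9]{FHST}, which is traced there to folklore.
The underlying topological fact also appears in the work of Banakh,
Mykhaylyuk, and Zdomskyy \cite{BMZ}: every infinite compact space has
a point and a countable family of infinite sets such that each
neighborhood of the point contains one of the sets. None of these
results is assumed below. The final passage to reflexivity, through
the Comfort--Ross duality, is the same as in \cite{ACDT,BT,FHST,GM}.

Section~\ref{Sec:Ref} contains the complete proof. In
Section~\ref{Sec:Haar} we observe that it also works with Haar measure
in place of category.

\subsection{Notation and terminology}
All groups are Abelian and Hausdorff. The circle group
$\T=\{z\in\mathbb C: |z|=1\}$ is written multiplicatively and carries
the metric $|z-w|$. The arc $\{z\in\T: |z-1|\leq 1\}$ contains no
non-trivial subgroup, since every angle in $(0,\pi/3]$ has a multiple
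in $(\pi/3,2\pi/3]$.

A group is \textit{precompact} if it is a topological subgroup of a
compact group. Such a group is covered by finitely many translates of
any of its non-empty open subsets. A space is \textit{Baire} if
countable unions of closed nowhere dense sets have empty interior in
it.

A \textit{character} of $G$ is a continuous homomorphism $G\to\T$. We
write $G^\wedge$ for the group of characters with the compact-open
topology, and $G_p^\wedge$ for the same group with the topology
inherited from $\T^G$. Put $\alpha_G(x)(\chi)=\chi(x)$ for $x\in G$
and $\chi\in G^\wedge$. The group $G$ is \textit{reflexive} if
$\alpha_G\colon G\to(G^\wedge)^\wedge$ is a topological isomorphism.
For $A\subseteq G^\wedge$ and $x\in G$, let
\[
A(x)=\{\chi(x):\chi\in A\}\subseteq\T.
\]

\section{Reflexivity of precompact Baire groups}\label{Sec:Ref}
We start with the pointwise duality of Comfort and Ross \cite{CRo},
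which is valid for all precompact groups. For completeness, we derive
it from three textbook facts (see \cite[\S\S22--24]{HR}). The
characters of a compact group separate its points. A character of a
closed subgroup of a compact group extends to a character of the whole
group. The characters of $\T^I$ are the finite products of integer
powers of coordinates.

\begin{prop}[Comfort--Ross]\label{Prop:CR}
If $G$ is precompact, then $\alpha_G$ is a topological isomorphism of
$G$ onto $(G_p^\wedge)_p^\wedge$.
\end{prop}

\begin{proof}
By the first fact, a compact group containing $G$ embeds in a power of
$\T$. Hence the characters of $G$ generate its topology, which means
that $\alpha_G$ is a topological embedding. Let $\varphi$ be a
character of $G_p^\wedge\subseteq\T^G$. It extends to the closure of
$G_p^\wedge$ by uniform continuity, and then to $\T^G$. So there are
$x_1,\ldots,x_k\in G$ and integers $m_1,\ldots,m_k$ such that
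$\varphi(\chi)=\prod_i\chi(x_i)^{m_i}$ for all $\chi\in G_p^\wedge$.
Thus $\varphi=\alpha_G(\sum_i m_ix_i)$.
\end{proof}

The Baire property enters the argument only through the next lemma.

\begin{lemma}\label{Le:Osc}
Let $G$ be a precompact Baire group and $\acal$ a countable family of
infinite subsets of $G^\wedge$. Then there exists $x\in G$ such that
$\diam A(x)>1/2$ for every $A\in\acal$.
\end{lemma}

\begin{proof}
For $A\in\acal$, the set
\[
E_A=\{x\in G: |\chi(x)-\psi(x)|\leq 1/2 \text{ for all }
\chi,\psi\in A\}
\]
is closed. We need a point outside all the sets $E_A$. As $G$ is
Baire, it suffices to show that each of them has empty interior.

If $E_A$ has non-empty interior, then $G=P+E_A$ for a finite set
$P\subseteq G$. Partition $\T$ into finitely many arcs of diameter at
most $1/2$. Since $A$ is infinite, the pigeonhole principle gives
distinct $\chi,\psi\in A$ whose values at each $p\in P$ lie in the
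same arc. For all $p\in P$ and $y\in E_A$, we have
\[
|\chi(p+y)-\psi(p+y)|\leq|\chi(p)-\psi(p)|+|\chi(y)-\psi(y)|\leq 1.
\]
Hence the subgroup $(\chi/\psi)(G)$ of $\T$ lies in the arc
$\{z: |z-1|\leq 1\}$ and is therefore trivial. This contradicts
$\chi\neq\psi$.
\end{proof}

We now apply the lemma twice to obtain the dual form of
\cite[Theorem~2.12]{FHST}.

\begin{theorem}\label{Th:Fin}
If $G$ is a precompact Baire group, then every compact subset of
$G_p^\wedge$ is finite.
\end{theorem}

\begin{proof}
Suppose that $F\subseteq G_p^\wedge$ is compact and infinite.

First, every infinite closed set $C\subseteq F$ contains two disjoint
infinite closed sets. Indeed, choose pairwise distinct
$\chi_0,\chi_1,\ldots\in C$ and apply Lemma~\ref{Le:Osc} to the tails
$\{\chi_n: n\geq k\}$, $k\in\omega$. We get $x\in G$ for which the
sequence $(\chi_n(x))_n$ diverges, and so has two distinct cluster
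points in $\T$. If $V_0$ and $V_1$ are disjoint closed neighborhoods
of these points, then the sets $\{\chi\in C:\chi(x)\in V_i\}$,
$i=0,1$, are as required.

Split $F$ in this way, then split each of the two pieces, and so on.
The sets obtained form a non-empty countable family $\ccal$ of
infinite closed subsets of $F$. Each member of $\ccal$ contains $2^n$
pairwise disjoint members of $\ccal$, for every $n\in\omega$.

Consider the closed subsets of $F$ that meet every member of $\ccal$.
The set $F$ is one of them. Since the members of $\ccal$ are compact,
so is the intersection of any non-empty chain of such sets. By Zorn's
lemma, there is a minimal one, say $L$. For each $C\in\ccal$, the set
$L\cap C$ is infinite, since it has at least $2^n$ points for every
$n$.

Lemma~\ref{Le:Osc} now provides $y\in G$ such that
$\diam\,(L\cap C)(y)>1/2$ for all $C\in\ccal$. Take any $\psi\in L$
and consider its open neighborhood
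\[
W=\{\chi\in G_p^\wedge: |\chi(y)-\psi(y)|<1/4\}.
\]
As $\diam W(y)\leq 1/2$, none of the sets $L\cap C$ is contained in
$W$. Thus $L\setminus W$ is a proper closed subset of $L$ that meets
every member of $\ccal$. This contradicts the minimality of $L$.
\end{proof}

The main theorem follows at once. Its special case for groups
satisfying ORC is \cite[Theorem~2.8]{BT}.

\begin{theorem}\label{Th:Main}
Let $G$ be a precompact Abelian group with the Baire property. If all
compact subsets of $G$ are finite, then $G$ is reflexive.
\end{theorem}

\begin{proof}
The compact subsets of $G$ are finite, so $G^\wedge=G_p^\wedge$ as
topological groups. The compact subsets of $G_p^\wedge$ are finite by
Theorem~\ref{Th:Fin}, so $(G^\wedge)^\wedge=(G_p^\wedge)_p^\wedge$.
It remains to use Proposition~\ref{Prop:CR}.
\end{proof}

Pseudocompact groups are precompact \cite[Theorem~1.1]{CR}, and
pseudocompact Tychonoff spaces are Baire. So we also recover the
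result of \cite{ACDT} and \cite{GM}:

\begin{coro}
A pseudocompact Abelian group whose compact subsets are finite is
reflexive.
\end{coro}

\section{The Baire property and Haar measure}\label{Sec:Haar}
The sets $E_A$ are small in measure as well as in category, and this
widens the scope of the proof. For a related null set estimate
concerning convergent sequences of characters, see
\cite[Lemma~3.10]{CTW}.

\begin{prop}
Let $G$ be a dense subgroup of a compact group $K$ with normalized
Haar measure $\mu$. Theorems~\ref{Th:Fin} and~\ref{Th:Main} remain
true if, instead of being Baire, $G$ is assumed not to be covered by
countably many closed $\mu$-null subsets of $K$. In particular, they
hold when $G$ has positive outer measure.
\end{prop}

\begin{proof}
It suffices to verify the conclusion of Lemma~\ref{Le:Osc}. We
identify the characters of $G$ with their extensions to $K$. Given an
infinite set $A\subseteq G^\wedge$, consider the closed set
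$E=\{x\in K:\diam A(x)\leq 1/2\}$ and fix $\psi\in A$. For every
$\chi\in A$, the real part of $\chi/\psi$ is at least $1/2$ on $E$,
whence
\[
\Bigl|\int_E(\chi/\psi)\,d\mu\Bigr|\geq\mu(E)/2.
\]
The characters $\chi/\psi$, with $\chi\in A$, form an infinite
orthonormal system in $L^2(\mu)$, so Bessel's inequality forces
$\mu(E)=0$. By assumption, countably many such sets $E$ cannot cover
$G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDT} S.~Ardanza-Trevijano, M.\,J.~Chasco,
X.~Dom\'{\i}nguez, and M.~Tkachenko, Precompact noncompact reflexive
Abelian groups, \textit{Forum Math.} \textbf{24} (2012), 289--302.

\bibitem{Aus} L.~Au{\ss}enhofer, Contributions to the duality theory
of Abelian topological groups and to the theory of nuclear groups,
\textit{Dissertationes Math.} \textbf{384} (1999).

\bibitem{AD} L.~Au{\ss}enhofer and D.~Dikranjan, Mackey groups and
Mackey topologies, \textit{Dissertationes Math.} \textbf{567} (2021),
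1--141.

\bibitem{BMZ} T.~Banakh, V.~Mykhaylyuk, and L.~Zdomskyy, On meager
function spaces, network character and meager convergence in
topological spaces, arXiv:1012.2522.

\bibitem{BT} M.~Bruguera and M.~Tkachenko, Pontryagin duality in the
class of precompact Abelian groups and the Baire property,
\textit{J. Pure Appl. Algebra} \textbf{216} (2012), 2636--2647;
arXiv:1101.4504.

\bibitem{Cha} M.\,J.~Chasco, Pontryagin duality for metrizable groups,
\textit{Arch. Math.} \textbf{70} (1998), 22--28.

\bibitem{CDT} M.\,J.~Chasco, X.~Dom\'{\i}nguez, and M.~Tkachenko,
Duality properties of bounded torsion topological abelian groups,
\textit{J. Math. Anal. Appl.} \textbf{448} (2017), 968--981.

\bibitem{CRo} W.\,W.~Comfort and K.\,A.~Ross, Topologies induced by
groups of characters, \textit{Fund. Math.} \textbf{55} (1964),
283--291.

\bibitem{CR} W.\,W.~Comfort and K.\,A.~Ross, Pseudocompactness and
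uniform continuity in topological groups, \textit{Pacific J. Math.}
\textbf{16} (1966), 483--496.

\bibitem{CTW} W.\,W.~Comfort, F.\,J.~Trigos-Arrieta, and T.\,S.~Wu,
The Bohr compactification, modulo a metrizable subgroup,
\textit{Fund. Math.} \textbf{143} (1993), 119--136.

\bibitem{FHST} M.~Ferrer, S.~Hern\'andez, I.~Sep\'ulveda, and
F.\,J.~Trigos-Arrieta, The Baire property and precompact duality,
arXiv:2405.02624.

\bibitem{GM} J.~Galindo and S.~Macario, Pseudocompact group topologies
with no infinite compact subsets, \textit{J. Pure Appl. Algebra}
\textbf{215} (2011), 655--663.

\bibitem{HR} E.~Hewitt and K.\,A.~Ross, \textit{Abstract Harmonic
Analysis}, Vol.~I, Springer-Verlag, Berlin, 1963.

\end{thebibliography}

\end{document}
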